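\documentclass[12pt]{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Lv}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\zb}{\overline z}
\newcommand{\db}{\overline\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title[Structures of Blow-Up Type]
{A Newlander-Nirenberg Theorem for\\[8pt] Involutive Structures of Blow-Up Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}
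By the Newlander-Nirenberg Theorem, a smooth involutive structure $\V$ of rank $n$ on a $2n$-manifold has $n$ independent local solutions wherever $\V\cap\overline\V=0$. In real integral geometry and twistor theory this condition typically breaks down along a hypersurface $\Sigma$. The basic example, studied by Eastwood and Graham \cite{eg}, lives on the real blow-up of $\R^n$ in $\C^n$. They showed that it is hypocomplex and that its first local cohomology is infinite dimensional. In that example the solutions are known in advance, being the components of the blow-down map. In curved problems the order is reversed: the geometry provides $\V$, and the blow-down has to be found.

Two cases of this problem have been solved. Along $\Sigma$ the bundle $\V\cap\overline\V$ defines a foliation. LeBrun and Mason \cite{lm1}, \cite{lm2} constructed blow-downs for Zoll surfaces and for self-dual Zollfrei four-manifolds, where the leaves are compact and can be collapsed. Without compact leaves, Bohr, Monard, and Paternain \cite{bmp} proved local integrability up to the boundary for the transport twistor space of a Riemannian surface. There $n=2$, and the proof relies on inverting the normal operator of the geodesic X-ray transform. The Newlander-Nirenberg theorems with boundary in \cite{c}, \cite{hj}, and \cite{gg} do not apply, since they require the structure to stay complex on $\Sigma$.

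Here we treat every smooth structure which degenerates in the manner of the blow-up, in every dimension. The hypotheses concern only the rank of $\V\cap\overline\V$, its position relative to $\Sigma$, and the Levi form. Our main theorem is that such a structure is always integrable up to $\Sigma$ from either side, and that each side is locally half of the blow-up of $\C^n$ along a smooth totally real submanifold. The leaves turn out to carry flat projective structures. The theorem holds near any compact convex piece of a leaf, and can fail for a segment joining antipodal points.

The two sides need not fit together. We show that arbitrarily small perturbations of the structure of \cite{eg}, within our class, can have only constant solutions. We also determine the local cohomology of any structure in the class, integrable or not. It vanishes in degrees above one, and in degree one it is the space of smooth functions on the leaf space modulo boundary values from the two sides. We do not obtain an effective test for integrability across $\Sigma$.

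In \S\ref{type} we define the class, derive a formal normal form, and state the main theorem. It is proved in \S\ref{wedge} by solving perturbed Cauchy-Riemann equations smoothly up to the edge of a wedge. In \S\ref{cross} we compare the two sides. Finally, \S\ref{intgeom} treats compact leaves and applies the main theorem to curved versions of the correspondence in \cite{eg}.

\section{Structures of Blow-Up Type}\label{type}
We use the terminology of \cite{t}. Let $X$ be a smooth manifold of dimension $2n\geq4$, and let $\Sigma$ be either its boundary or a closed hypersurface in its interior. Let $\V\subset\C TX$ be a smooth subbundle of rank $n$ with $[\V,\V]\subset\V$. A {\em solution} is a function annihilated by $\V$. A nonzero real covector $\xi$ annihilating $\V_p$ is {\em characteristic}, and its {\em Levi form} is the Hermitian form
$$\Lv_\xi(L,M)=\frac1{2i}\,\xi([L,\overline M])$$
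on $\V_p$. A function is {\em flat} on a set if it vanishes there to infinite order.

The model is the blow-up $B$ of $\R^n$ in $\C^n$. Cutting $B$ open along its exceptional hypersurface gives the oriented blow-up $B_+=\R^n\times[0,\infty)\times S^{n-1}$. Near the first basis direction $e_1$ we use coordinates $(x,r,\tau)\in\R^n\times\R\times\R^{n-1}$ in which the blow-down is
$$b(x,r,\tau)=x+ir(1,\tau).$$
The structure $\V_B=\ker db$ has the commuting frame
\begin{equation}\label{model}
\partial_r-i(1,\tau)\cdot\partial_x,\qquad
\partial_{\tau_j}-ir\,\partial_{x_{j+1}}\quad(1\leq j\leq n-1).
\end{equation}

\begin{definition}\label{def}
$\V$ is of {\em blow-up type} along $\Sigma$ if at each $p\in\Sigma$:
\begin{enumerate}
\item[(a)] $\V_p$ is not tangent to $\Sigma$, while $\V_p\cap\overline\V_p$ is tangent to $\Sigma$ and has dimension $n-1$;
\item[(b)] the Levi form of every characteristic covector is indefinite.
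\end{enumerate}
\end{definition}

Assume (a). Along $\Sigma$ we have $\V\cap\C T\Sigma=\V\cap\overline\V$, so this bundle is the complexified tangent bundle of a foliation $\F$ of $\Sigma$ of codimension $n$. Choose a side of $\Sigma$ and a local defining function $\sigma$ positive on that side. Then $\V$ has a local frame $L_0,\ldots,L_{n-1}$ with $L_0\sigma=1$ and $L_j\sigma=0$ for $j\geq1$. On $\Sigma$ the fields $L_1,\ldots,L_{n-1}$ span $\C T\F$.

\begin{lemma}\label{formal}
A smooth function on an open subset of $\Sigma$ which is constant along $\F$ has a smooth extension $\beta$ such that $L\beta$ is flat on $\Sigma$ for all sections $L$ of $\V$. The extension is unique up to a flat function.
\end{lemma}
\begin{proof}
Flatness of $L_0\beta$ determines the Taylor coefficients of $\beta$ in $\sigma$ recursively, and Borel's theorem realizes them. For $j\geq1$, the bracket $[L_0,L_j]$ annihilates $\sigma$, so it is a combination of $L_1,\ldots,L_{n-1}$. Hence
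$$L_0(L_j\beta)=\sum_{k\geq1}c_{jk}L_k\beta$$
up to flat terms. Since the $L_j\beta$ vanish on $\Sigma$, they are flat. By uniqueness, local extensions can be patched with a partition of unity.
\end{proof}

Let $x$ be a local submersion from $\Sigma$ to $\R^n$ defining $\F$. The field $\Im L_0$ is tangent to $\Sigma$. It is not tangent to $\F$, since otherwise $\Re L_0$ would lie in $\V\cap\overline\V$. Thus
$$\eta=-dx(\Im L_0)$$
takes values in $\R^n\setminus\{0\}$. Changing $\sigma$ or the frame multiplies $\eta$ by a positive function. Changing $x$ multiplies it by a matrix which is constant along $\F$.

If $\beta$ is the $\C^n$-valued extension of $x$ given by Lemma~\ref{formal}, then
\begin{equation}\label{imbeta}
\Im\beta=\sigma\eta+O(\sigma^2).
\end{equation}
On $\Sigma$ the components of $d\beta$ form a basis of the annihilator of $\V$. So the characteristic covectors are $\xi=c\cdot d\beta$, where $c\in\R^n\setminus\{0\}$ and $c\cdot\eta=0$. As $L\beta$ and $\overline M\,\overline\beta$ are flat, we have $\Lv_\xi(L,M)=L\overline M(c\cdot\Im\beta)$. Therefore
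\begin{equation}\label{levi}
\Lv_\xi(L_j,L_k)=0,\qquad \Lv_\xi(L_j,L_0)=c\cdot L_j\eta\qquad(j,k\geq1).
\end{equation}
A Hermitian form vanishing on a hyperplane is indefinite exactly when that hyperplane is not in its kernel. Condition (b) therefore says that $\eta$ and its derivatives along $\F$ span $\R^n$. In other words, {\em $\eta/|\eta|$ is a local diffeomorphism from each leaf to $S^{n-1}$}. These maps are the charts of a flat projective structure on the leaf. For $\V_B$ we have $\eta=(1,\tau)$, so $\V_B$ is of blow-up type.

We call a compact subset $K$ of a leaf {\em convex} if, near $K$, one can choose a side and a submersion $x$ vanishing on $K$ so that $\eta/|\eta|$ maps $K$ one-to-one onto a convex subset of an open hemisphere. A single point is always convex.

\begin{proposition}\label{normal}
Let $\V$ be of blow-up type and let $K$ be convex. There are coordinates $(x,r,\tau)$ near $K$ in which $\Sigma=\{r=0\}$, the chosen side is $\{r\geq0\}$, and $\V$ agrees with $\V_B$ to infinite order along $\Sigma$. In these coordinates $K=\{0\}\times\{0\}\times K_0$, where $K_0\subset\R^{n-1}$ is compact and convex and contains $0$.
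\end{proposition}
\begin{proof}
After a linear change of $x$, the hemisphere is $\{\eta_1>0\}$ and the image of $K$ contains $e_1$. Set
$$x=\Re\beta,\qquad r=\Im\beta_1,\qquad \tau_j=\Im\beta_{j+1}/\Im\beta_1.$$
By (\ref{imbeta}) these functions are smooth, $r$ is a defining function, and $\tau_j=\eta_{j+1}/\eta_1$ on $\Sigma$. So $(x,r,\tau)$ is a local diffeomorphism along $K$. It is injective on $K$, hence near $K$. In these coordinates $\beta=b$, and $db$ annihilates $\V$ to infinite order.
\end{proof}

In particular, $\V$ is complex off $\Sigma$ near $\Sigma$. Our main result is that the formal solutions can be corrected to exact ones.

\begin{theorem}\label{main}
Let $\V$ be of blow-up type, let $K$ be a convex subset of a leaf, and use the coordinates of Proposition~\ref{normal}. There is a diffeomorphism $\Phi$ between neighborhoods of $0$ in $\C^n$, with $\db\Phi$ flat on $\R^n$, such that
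$$\V=\ker d(\Phi\circ b)$$
on a neighborhood of $K$ in $\{r\geq0\}$.
\end{theorem}

Thus $\V$ has $n$ solutions near $K$ which are smooth and independent up to $\Sigma$. They identify a one-sided neighborhood of $K$ with an open subset of the oriented blow-up of $\C^n$ along the totally real submanifold $\Phi(\R^n)$. Conversely, for any such $\Phi$ the bundle $\ker d(\Phi\circ b)$ agrees with $\V_B$ to infinite order along $\Sigma$, so it is of blow-up type. Definition~\ref{def} is therefore an intrinsic local characterization of oriented blow-ups of totally real $n$-manifolds in $\C^n$.

\section{The Cauchy-Riemann Equations on a Wedge}\label{wedge}
We transfer the problem to $\C^n$ by $b$, writing $z=x+iy$ and $y=(y_1,y')=r(1,\tau)$. The map $L\mapsto L-\sum(Lb_k)\partial_{x_k}$ is an isomorphism $\V\to\V_B$ near $\Sigma$ which differs from the identity by flat terms. The fields $r\partial_{\zb_j}$ lift to smooth sections of $\V_B$. It follows that for small $r>0$ the bundle $\V$ is spanned by fields
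\begin{equation}\label{fields}
\Lambda_j=\partial_{\zb_j}+\sum_k a_j^k\,\partial_{z_k},\qquad 1\leq j\leq n,
\end{equation}
whose coefficients are flat on $\{r=0\}$. A derivative in $z$ or $\zb$ costs at most one power of $r$, so all derivatives of $a$ in $\C^n$ are $O(y_1^N)$ for every $N$. The $\Lambda_j$ commute, since their brackets lie in $\V$ and have no $\partial_{\zb}$ component.

For forms $u=\sum u_J\,d\zb^J$ set
$$Pu=\sum \Lambda_ju_J\,d\zb_j\wedge d\zb^J.$$
On the open wedge, $\V$ is a complex structure. Restriction to $\V$ identifies these forms with its $(0,q)$-forms and $P$ with its Dolbeault operator.

Choose a smooth convex function $h\geq0$ on $\R^{n-1}$ such that $h<\frac12$ on $K_0$ and $\{h\leq2\}$ is a compact set close enough to $K_0$ to lie in the range of our coordinates. A mollification of a large multiple of $\operatorname{dist}(\cdot,K_0)^2$ will do. For $1\leq\theta\leq2$ put
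$$\rho_\theta=y_1h(y'/y_1)+|y|^2-\theta y_1,\qquad
D_\theta=\{y_1>0,\ \rho_\theta<0,\ |x|<\theta\}.$$
These are bounded convex domains, increasing with $\theta$. On $D_2$ we have
$$|y|<2,\qquad |y|\leq Cy_1,\qquad |\nabla\rho_\theta|\leq C,\qquad |\nabla^2\rho_\theta|\leq C/y_1.$$
Dilating $\C^n$ replaces $a(z)$ by $a(\mu z)$. So for small $\mu>0$ we may assume that $a$ is defined on $D_2$ and satisfies
\begin{equation}\label{flat}
|\partial^\alpha a|\leq C_{\alpha,N}\,\mu\,y_1^N\qquad\text{for all $\alpha$ and $N$.}
\end{equation}
All constants in this section are independent of $\mu$ and $\theta$. We write $\|\cdot\|_{m,\theta}$ for the norm of the Sobolev space $H^m(D_\theta)$, and $H^\infty=\bigcap H^m$.

\begin{theorem}\label{solve}
If $\mu$ is small enough, then for each form $f\in H^\infty(D_2)$ of degree $q\geq1$ with $Pf=0$ there is $v\in H^\infty(D_1)$ with $Pv=f$ and
$$\|v\|_{m,1}\leq C_m\|f\|_{2m+1,2}\qquad\text{for all $m$.}$$
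\end{theorem}
\begin{proof}
We begin with $L^2$ solutions. The complex Hessian of a function $\rho$ with respect to $\V$, in the frame (\ref{fields}), differs from its ordinary complex Hessian by
$$O(|a||\nabla^2\rho|+|\nabla a||\nabla\rho|).$$
By (\ref{flat}) this is $O(\mu)$ for each of $\rho_\theta$, $|x|^2$, and $|z|^2$. Their ordinary complex Hessians are at least $\frac12$, so for small $\mu$ they are strictly plurisubharmonic for $\V$. Since $\rho_\theta\to0$ as $y\to0$ in $D_2$, the function
$$-\log(-\rho_\theta)-\log(\theta^2-|x|^2)$$
is a plurisubharmonic exhaustion of $D_\theta$. The K\"ahler metric $\omega$ with potential $|z|^2$ is uniformly equivalent to the Euclidean metric and has bounded derivatives. Hence $\varphi=C|z|^2$ satisfies $i\partial\db\varphi+\operatorname{Ric}(\omega)\geq\omega$ for a fixed $C$, the operators being those of $\V$.

H\"ormander's theorem \cite{h}, \cite{de} states that under this curvature inequality, on a K\"ahler manifold with a smooth plurisubharmonic exhaustion, every closed $(0,q)$-form in $L^2(e^{-\varphi})$ with $q\geq1$ has a primitive of no greater norm. Given a closed $f\in H^\infty(D_\theta)$, let $u$ be the primitive of least norm. Then $Pu=f$ and $P^*u=0$, where $P^*$ is the weighted formal adjoint. This system is uniformly elliptic, and its coefficients have bounded derivatives. Let $d$ be the distance to the boundary of $D_\theta$. Rescaling the interior estimates and summing over a Whitney covering gives
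\begin{equation}\label{interior}
\sum_{|\alpha|\leq m+1}\|d^{|\alpha|}\partial^\alpha u\|_{0,\theta}\leq C_m\|f\|_{m,\theta}.
\end{equation}

This primitive may be singular at the edge. However, translations commute with $P$ up to flat terms, and these suppress the growth allowed by (\ref{interior}). Averaging translates of $u$ therefore gives a smooth approximate solution.

\begin{lemma}\label{step}
Let $1\leq\theta<\theta+\gamma\leq2$ and $0<\epsilon\leq1$. For each closed $f\in H^\infty(D_{\theta+\gamma})$ of positive degree there is $v\in H^\infty(D_\theta)$ such that, for all $m,N\geq0$,
\begin{align}
\|v\|_{m,\theta}&\leq C_m(\gamma\epsilon)^{-m}\|f\|_{m,\theta+\gamma},\label{size}\\
\|f-Pv\|_{m,\theta}&\leq C_{m,N}\,\gamma^{-m-N-1}\epsilon^N\|f\|_{m+N,\theta+\gamma}.\label{error}
\end{align}
The constants do not depend on $\gamma$ or $\epsilon$.
\end{lemma}

To prove the lemma, take $u$ and $d$ as above for the domain $D_{\theta+\gamma}$. For $z\in D_\theta$ and $0\leq s\leq\gamma/4$ put $z_s=z+ise_1$. By convexity,
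$$\partial_{y_1}\big(y_1h(y'/y_1)\big)=h(\tau)-\tau\cdot\nabla h(\tau)\leq h(0)<\tfrac12.$$
Consequently
$$\rho_{\theta+\gamma}(z_s)\leq \tfrac12s+2sy_1+s^2-\theta s-\gamma(y_1+s)\leq-\tfrac12\gamma(y_1+s).$$
The function $\rho_{\theta+\gamma}$ is uniformly Lipschitz on $D_2$. At each boundary point of $D_{\theta+\gamma}$, either it tends to zero or $|x|=\theta+\gamma$. So $z_s\in D_{\theta+\gamma}$ and
\begin{equation}\label{depth}
d(z_s)\geq c\gamma(y_1+s).
\end{equation}

Let $g(s)$ be the result of applying $P$ to the form $z\mapsto u(z_s)$. Then $g(0)=f$, and
$$g(s)(z)=f(z_s)+\sum_{j,k}\big(a_j^k(z)-a_j^k(z_s)\big)\,d\zb_j\wedge(\partial_{z_k}u)(z_s).$$
By (\ref{flat}) and (\ref{depth}), any derivative in $(z,s)$ of $a(z)-a(z_s)$ is bounded by $C_M\gamma^{-M}d(z_s)^M$ for every $M$. Taking $M=m+l+1$ and using (\ref{interior}), we find
\begin{equation}\label{gs}
\|\partial_s^lg(s)\|_{m,\theta}\leq C_{m,l}\,\gamma^{-m-l-1}\|f\|_{m+l,\theta+\gamma}.
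\end{equation}

There is a continuous, rapidly decreasing function $\kappa$ on $[1,\infty)$ with $\int\kappa=1$ and $\int t^l\kappa(t)\,dt=0$ for all $l\geq1$; see \cite[Ch.~VI, \S3]{st}. Let $\chi$ be smooth on $[0,\infty)$, equal to $1$ near $0$, and supported in $[0,\frac14)$. Define
$$v(z)=\int_1^\infty\kappa(t)\,\chi(\epsilon t/\gamma)\,u(z_{\epsilon t})\,dt.$$
In this integral $d(z_{\epsilon t})\geq c\gamma\epsilon$, so (\ref{interior}) gives (\ref{size}). With $G(s)=\chi(s/\gamma)g(s)$ we have
$$Pv-f=\int_1^\infty\kappa(t)\big(G(\epsilon t)-G(0)\big)\,dt.$$
By Taylor's formula and the vanishing moments, the $H^m(D_\theta)$ norm of this is at most $C_N\epsilon^N\sup_s\|\partial_s^NG(s)\|_{m,\theta}$. Now (\ref{gs}) gives (\ref{error}), and the lemma is proved.

We iterate, in the manner of Dufresnoy's solution of $\db$ for Whitney functions \cite{du}. Put $\theta_k=1+2^{-k}$ and $f_0=f$. Given a closed form $f_k$ on $D_{\theta_k}$, apply the lemma with
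$$\theta=\theta_{k+1},\qquad\gamma=2^{-k-1},\qquad\epsilon=2^{-k^3}$$
to obtain $v_k$, and set $f_{k+1}=f_k-Pv_k$. This is again closed. The case $N=0$ of (\ref{error}) loses no derivatives, and yields
$$\|f_k\|_{l,\theta_k}\leq2^{C_lk^2}\|f\|_{l,2}\qquad\text{for every $l$.}$$
For $k\geq1$, the case $N=m+1$ then gives
$$\|f_k\|_{m,\theta_k}\leq2^{C_mk^2-(m+1)(k-1)^3}\|f\|_{2m+1,2}.$$
By (\ref{size}), after enlarging $C_m$,
$$\|v_k\|_{m,1}\leq2^{C_mk^2-k^3}\|f\|_{2m+1,2}.$$
Also $\|v_0\|_{m,1}\leq C_m\|f\|_{m,2}$. Thus $v=\sum v_k$ converges in every $H^m(D_1)$ with the required bound, and $Pv=f$ because $f_k\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The forms $Pz_k=\sum_ja_j^k\,d\zb_j$ are closed, and their Sobolev norms are $O(\mu)$ by (\ref{flat}). Theorem~\ref{solve} gives functions $v^k$ on $D_1$ with $Pv^k=Pz_k$ and with Sobolev norms $O(\mu)$. Since $D_1$ is bounded and convex, Stein's extension operator \cite[Ch.~VI, \S3]{st} is bounded from $H^m(D_1)$ to $H^m(\C^n)$ for all $m$. So the $v^k$ extend smoothly to $\C^n$ with $C^1$ norm $O(\mu)$.

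For small $\mu$ the map $\Phi(z)=z-v(z)+v(0)$ is a diffeomorphism, and $\Lambda_j\Phi=0$ on $D_1$. By (\ref{flat}), $\db\Phi$ is flat on $\R^n$ near $0$. The closure of $b^{-1}(D_1)$ contains the set
$$\{r\geq0,\ h(\tau)+r(1+|\tau|^2)<1,\ |x|<1\},$$
which is a one-sided neighborhood of $K$. On it the components of $\Phi\circ b$ are smooth solutions. Their differentials are independent for $r>0$ because $\Phi\circ b$ is a diffeomorphism there. They are independent for $r=0$ because $d\Phi$ is complex linear and invertible along $\R^n$. Undoing the dilation completes the proof.
\end{proof}

\begin{remark}
The theorem fails if $K$ is allowed to be a closed half of a great circle. Let $K\subset B_+$ be the half circle over $0$ from $e_1$ through $e_2$ to $-e_1$. Choose a smooth function $g$ near $0\in\C$, holomorphic above the real axis and flat at $0$, but not identically zero above the axis. Set
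$$\Psi(z)=(z_1+g(z_2),z_2,\ldots,z_n).$$
The structures $\V_B$ and $\V'=\ker d(\Psi\circ b)$ coincide over directions $\nu\in S^{n-1}$ with $\nu_2\geq0$. Near $K$ the remaining directions form two pieces, near $e_1$ and near $-e_1$. Let $\V$ be $\V'$ on the second piece and $\V_B$ elsewhere. This is of blow-up type.

Suppose $Z$ were an $n$-tuple of independent smooth solutions near $K$. Its boundary values define a map $Z_0$ on $\R^n$ near $0$, whose components have independent differentials because $\Sigma$ is noncharacteristic. We have $\V=\V_B$ near one pair of antipodal directions close to $\pm e_1$, and $\V=\V'$ near another. The Edge of the Wedge Theorem for a smooth totally real $n$-dimensional edge \cite{p} says that holomorphic functions on opposite wedges with the same continuous boundary values extend across the edge. Applied to the first pair, it shows that $Z_0$ is real-analytic. Applied to the second, it gives $Z_0=H\circ\Psi$ on $\R^n$ with $H$ locally biholomorphic. So $g|_\R$ is real-analytic at $0$, a contradiction.
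\end{remark}

\section{Crossing the Hypersurface}\label{cross}
Now let $\Sigma$ be an interior hypersurface and fix $p\in\Sigma$. Applying Theorem~\ref{main} on each side gives a local description of all structures of blow-up type:
\begin{equation}\label{weld}
\V=\ker d(\Phi_\pm\circ b)\qquad\text{on }\{\pm r\geq0\}.
\end{equation}
Here $\Phi_+$ and $\Phi_-$ are arbitrary local diffeomorphisms of $\C^n$ with $\db\Phi_\pm$ flat on $\R^n$. This resembles Sj\"ostrand's description \cite{sj} of Mizohata operators in the plane.

Let $\E$ be the space of germs at $p$ of smooth functions on $\Sigma$ which are constant along $\F$. Let $\A_\pm\subset\E$ consist of the boundary values of smooth solutions on $\{\pm r\geq0\}$. Write $H^q_p(\V)$ for the cohomology of the complex of germs at $p$ of smooth sections of $\bigwedge^q\V^*$, with the differential induced by $d$.

\begin{theorem}\label{cohom}
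For any structure of blow-up type,
$$H^1_p(\V)\cong\E/(\A_++\A_-)\qquad\text{and}\qquad H^q_p(\V)=0\quad\text{for $q\geq2$.}$$
On either closed side of $\Sigma$, the Poincar\'e lemma holds in every positive degree.
\end{theorem}
\begin{proof}
Let $C$ be the complex of germs and $C_\pm$ its one-sided versions. Let $\widehat C$ be the quotient of $C$ by the germs flat on $\Sigma$. By Proposition~\ref{normal}, $\widehat C$ is the Koszul complex of the commuting fields (\ref{model}) acting on formal series in $r$. The first of these fields is surjective. Restriction identifies its kernel with the germs of functions on $\Sigma$, and there the other fields act as $\partial_{\tau_j}$. By the Poincar\'e lemma in $\tau$, we have $H^0(\widehat C)=\E$ and $H^q(\widehat C)=0$ for $q\geq1$.

A closed element of $C_+$ of positive degree is therefore cohomologous to one which is flat on $\Sigma$. The fields $r\Lambda_j$ lift smoothly, so its components in the frame (\ref{fields}) are flat too. After a dilation it belongs to $H^\infty(D_2)$, and Theorem~\ref{solve} gives a primitive $\sum v_J\,d\zb^J$ which extends smoothly to $\C^n$. The pull-back of this form by $b$ is a primitive smooth up to $\Sigma$. The same argument applies to $C_-$.

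Taking the difference of Taylor series gives, as in Andreotti and Hill \cite{ah}, an exact sequence
$$0\to C\to C_+\oplus C_-\to\widehat C\to0.$$
The remaining assertions follow from its long exact sequence.
\end{proof}

For $\V_B$ the group $H^1_p$ is infinite dimensional \cite{eg}. The next result is a nonlinear counterpart, and shows that Theorem~\ref{main} has no two-sided version. The device of perturbing on a sequence of shrinking sets goes back to Nirenberg \cite{n}; see also \cite{jt}.

\begin{theorem}\label{none}
For each $n\geq2$ there are structures of blow-up type near $(x,r,\tau)=0$, equal to $\V_B$ for $r\geq0$ and arbitrarily close to it in $C^\infty$, such that every germ at $0$ of a $C^1$ solution is constant.
\end{theorem}
\begin{proof}
Let $Q_j\subset\C^n$ be the closed ball with center $p_j=2^{-j}(e_1+e_2)$ and radius $2^{-j-3}$. Take a real cutoff function on $\R^n$, equal to $1$ near $p_j$ and supported in the interior of $Q_j$. Extend it to a function $\chi_j$ supported in the interior of $Q_j$, with $\db\chi_j$ flat on $\R^n$. Set
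$$\Phi(\zeta)=\zeta+\sum_j\epsilon_j\chi_j(\zeta)\,e_{k(j)},$$
where $k(j)$ takes each value $1,\ldots,n$ infinitely often. Choose the $\epsilon_j>0$ so that the series converges in $C^\infty$ with small sum. Then $\Phi$ is a diffeomorphism preserving each $Q_j$. Define $\V$ by (\ref{weld}), with $\Phi_+$ the identity and $\Phi_-=\Phi$.

Write $\zeta=(z,w)\in\C\times\C^{n-1}$. A $C^1$ solution is independent of $\tau$ on $\Sigma$. So for some $c>0$ it descends to a continuous function $F$ near $0$ in $W_+\cup\R^n\cup W_-$, where
$$W_\pm=\{|\Im w|<\pm c\Im z\}.$$
Here $F$ is holomorphic on $W_+$, and $F\circ\Phi^{-1}$ is holomorphic on $\Phi(W_-)$.

On the balls $Q_j$, neither $|z|$ nor $|w|$ takes a value of the form $3\cdot2^{-l}$. Choose a small $\delta$ of this form. Then $F$ is holomorphic near the circle $\{|z|=\delta,\ w=0\}$; at its two real points this follows from the Edge of the Wedge Theorem. For a much smaller $\delta'$ of the same form, the function
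$$H(z,w)=\frac1{2\pi i}\int_{|t|=\delta}\frac{F(t,w)}{t-z}\,dt$$
is holomorphic on $\Delta=\{|z|<\delta,\ |w|<\delta'\}$. Each $Q_j$ lies inside or outside $\Delta$, so $\Phi(\Delta)=\Delta$.

If $w$ is real and $|w|$ is slightly less than $\delta'$, the disc $\{|z|\leq\delta\}\times\{w\}$ misses all the $Q_j$. By Morera's theorem $F$ is holomorphic on this disc, so $F=H$ there. The upper and lower halves of these discs form sets of uniqueness in the connected open sets $W_+\cap\Delta$ and $\Phi(W_-\cap\Delta)$. Hence $F=H$ on $W_+\cap\Delta$ and $F=H\circ\Phi$ on $W_-\cap\Delta$.

By continuity $H\circ\Phi=H$ on $\R^n\cap\Delta$. For large $j$ this gives
$$H(\zeta+\epsilon_je_{k(j)})=H(\zeta)$$
for real $\zeta$ near $p_j$, and therefore throughout $\frac12\Delta$. Letting $j\to\infty$ shows that all first derivatives of $H$ vanish. So $F$ is constant near $0$.
\end{proof}

\section{Integral Geometry}\label{intgeom}
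The blow-up of $\R\mathbb P^n$ in $\C\mathbb P^n$ has two further features: its leaves are compact, and it is fibered by complex curves. We consider these in turn.

Suppose the leaves of $\F$ are the fibers of a proper submersion $\Sigma\to E$. If $\Sigma$ is the boundary of $X$, then $\eta$ defines a map from $\Sigma$ to the sphere bundle of $TE$. If $\Sigma$ is interior, it defines a map to the projective bundle of $TE$. By (\ref{levi}) this map is a covering on each fiber. In the boundary case it is therefore automatically bijective when $n\geq3$. The following global statement does not need \S\ref{wedge}; given the normal form, the argument is that of LeBrun and Mason \cite{lm1}, \cite{lm2}.

\begin{proposition}
Let $\V$ be of blow-up type along $\Sigma$ and complex elsewhere, and suppose the map just described is bijective. Then collapsing the leaves gives a complex manifold $Y$ containing $E$ as a totally real submanifold. The manifold $X$ is the blow-up of $Y$ along $E$, oriented if $\Sigma$ is the boundary, and $\V$ is the lift of the complex structure.
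\end{proposition}
\begin{proof}
Take coordinates $x$ on $E$ and extend them by Lemma~\ref{formal} to a map $\beta$ near an entire leaf. By the proof of Proposition~\ref{normal}, $\beta$ lifts to a local diffeomorphism into $B_+$ or $B$. The lift maps the leaf bijectively onto $b^{-1}(0)$, so it is a diffeomorphism between neighborhoods of these compact sets.

Thus (\ref{fields}) holds on a full neighborhood of $0$ in $\C^n$ with $\R^n$ removed. The coefficients extend smoothly by zero across $\R^n$, and the extended structure is involutive by continuity. The classical Newlander-Nirenberg Theorem now supplies charts on $Y$. Their transition maps are continuous, and holomorphic off a submanifold of real codimension $n\geq2$, so they are holomorphic.
\end{proof}

We now drop compactness. The fibration of the model over $\mathrm{Gr}_2(\R^{n+1})$ is described in \cite{eg} by the vector fields $\partial_{t^j}-\lambda\partial_{s^j}$, where $\lambda$ is the fiber coordinate. For a curved version, let $M$ be a manifold of dimension $2n-2$ and let $I\subset\R$ be an open interval. Consider real vector fields
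$$T_j=X_j(\lambda)+c_j(\lambda)\,\partial_\lambda,\qquad1\leq j\leq n-1,$$
on $M\times I$, with the $X_j$ tangent to $M$. We call these a {\em nondegenerate Lax system} if:
\begin{enumerate}
\item their coefficients extend smoothly to $M\times U$, holomorphically in $\lambda$, for some complex neighborhood $U$ of $I$;
\item they span a Frobenius-integrable distribution on $M\times I$;
\item the fields $X_j$ and $\partial_\lambda X_j$ together span $TM$.
\end{enumerate}
No analyticity along $M$ is assumed.

\begin{theorem}\label{lax}
Near each point of $M\times I$, a nondegenerate Lax system has $n$ independent first integrals $Z=(Z^1,\ldots,Z^n)$ which extend smoothly to $\Im\lambda\geq0$, holomorphically in $\lambda$. The map $Z$ embeds the local leaf space as a totally real submanifold $E\subset\C^n$. The half-discs $\lambda\mapsto Z(m,\lambda)$, $m\in M$, are attached to $E$ and foliate a wedge with edge $E$.
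\end{theorem}
\begin{proof}
Let $\V$ be spanned by $\partial_{\overline\lambda}$ and the $T_j$, with $\partial_\lambda$ now the holomorphic derivative. The $T_j$ commute with $\partial_{\overline\lambda}$. The multivector $[T_j,T_k]\wedge T_1\wedge\cdots\wedge T_{n-1}$ is holomorphic in $\lambda$ and vanishes for real $\lambda$. So $\V$ is involutive near $\Sigma=M\times I$.

On $\Sigma$ the real tangent fields $T_j+c_j\partial_{\overline\lambda}$ span $\V\cap\overline\V$, which gives condition (a). A characteristic covector $\xi$ annihilates $\partial_\lambda$, $\partial_{\overline\lambda}$, and the $X_j$. Hence
$$\xi([T_j+c_j\partial_{\overline\lambda},\partial_\lambda])=-\xi(\partial_\lambda X_j),$$
and this is nonzero for some $j$. By (\ref{levi}), condition (b) holds. Now apply Theorem~\ref{main} and take $Z=\Phi\circ b$.
\end{proof}

For $n=2$ this covers every smooth equation $y''=c(x,y,y')$ whose right side extends holomorphically in $y'$ as in (1), with $T=\partial_x+\lambda\partial_y+c\,\partial_\lambda$. Geodesics of projective structures and magnetic geodesics are examples. For Riemannian geodesics one recovers the local integrability theorem of \cite{bmp}. Here $\eta$ is the image of $\partial_\lambda$ in the space of curves, so an arc of a leaf is convex exactly when it has no conjugate points. Theorem~\ref{main} thus provides solutions along the whole of any such arc. For $n=3$, Theorem~\ref{lax} applies to the Lax pair of any smooth self-dual conformal structure of split signature, without the Zollfrei hypothesis of \cite{lm2}.

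\end{document}
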